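\documentclass[12pt,reqno,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand\dd{{\rm d}}
\newcommand\EE{{\mathbb E}}
\newcommand\TT{{\mathbb T}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cH{{\mathcal H}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cT{{\mathcal T}}
\newcommand\Id{\mathrm{Id}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

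\title[A Maximum Principle and Enhanced Dissipation]{A Maximum Principle Proof of the Enhanced Dissipation Criterion for Transport Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coti Zelati, Hairer and Villringer showed that transport noise on the torus enhances dissipation if and only if the noise vector fields share no non-trivial finite dimensional invariant subspace of $H^1$. We give a short proof of this criterion. When enhancement fails, the time-averaged covariance of the solution has a non-zero compact limit as the diffusivity vanishes. It\^o's formula for one scalar observable then shows that the top eigenspace of the limit is invariant. No RAGE theorem is needed, and the vector fields need not be continuous. The same idea proves the abstract Hilbert space form of the criterion.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
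\tableofcontents

\section{Stirring and Dissipation of Passive Scalars}

A scalar $f$ on $\TT^d$ that is carried by a divergence-free velocity $u$ and diffuses with diffusivity $\nu>0$ obeys
\begin{equation*}
\partial_t f+u\cdot\nabla f=\nu\Delta f\:,\qquad
\frac{\dd}{\dd t}\|f\|_{L^2}^2=-2\nu\|\nabla f\|_{L^2}^2\:.
\end{equation*}
The velocity is absent from the energy law, which guarantees decay of mean-free data only on the time scale $\nu^{-1}$. Stirring can shorten this time by moving energy to high frequencies. For autonomous Lipschitz $u$, Constantin, Kiselev, Ryzhik and Zlato\v{s} \cite{CKRZ08} proved that the decay time is $o(\nu^{-1})$ exactly when $u\cdot\nabla$ has no non-constant eigenfunction in $H^1$.

Coti Zelati, Hairer and Villringer \cite{CZHV25} found the corresponding criterion for velocities that are white in time, and derived it from a stochastic RAGE theorem. Our purpose is to prove their criterion directly from the energy law and It\^o's formula.

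\subsection{The Criterion for Transport Noise}
Let $W^1,W^2,\dots$ be independent standard Brownian motions, and consider the Stratonovich equation
\begin{equation}\label{eq:transport}
\dd f+\sum_{k}\sigma_k\cdot\nabla f\circ\dd W^k_t=\nu\Delta f\,\dd t
\end{equation}
on $\TT^d$. The fields $\sigma_k$ are real, bounded and divergence-free, and we assume that
\begin{equation}\label{eq:summable}
\sum_k\|\sigma_k\cdot\nabla\phi\|_{L^2}^2\le C\|\phi\|_{H^1}^2\:,\qquad \phi\in H^1(\TT^d)\:.
\end{equation}
Fix a closed subspace $H\subset L^2(\TT^d)$ that is preserved by the evolution, for instance the mean-free functions. The noise is called \emph{dissipation enhancing} if, for all $\tau,\delta>0$, there is $\nu_0>0$ such that
\begin{equation}\label{eq:enhancing}
\EE\|f(\tau/\nu)\|^2\le\delta\qquad\text{whenever } 0<\nu<\nu_0,\quad f_0\in H,\quad \|f_0\|=1\:.
\end{equation}
Here $f$ is the solution with datum $f_0$, and $\|\cdot\|$ is the $L^2$ norm. The following is the main result of \cite{CZHV25}, where it is Theorem~1.

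\begin{theorem}\label{thm:transport}
The noise in \eqref{eq:transport} fails to be dissipation enhancing if and only if there is a finite dimensional subspace $\{0\}\ne V\subset H\cap H^1(\TT^d)$ with $(\sigma_k\cdot\nabla)V\subset V$ for every $k$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:summable} holds if $\sum_k|\sigma_k|^2$ is bounded. In \cite{CZHV25} the fields are $C^2$, and there is a standing assumption that $\sum_k\|\sigma_k\cdot\nabla\phi\|<\infty$ on the common domain of these operators. This implies \eqref{eq:summable} by the uniform boundedness principle. Once solutions are given, our proof needs \eqref{eq:summable} only on $H\cap H^1$.
\end{remark}

The criterion also has an abstract form. Let $H$ be a separable Hilbert space, and let $B_1,B_2,\dots$ be skew-adjoint operators on $H$, written $iL_k$ in \cite{CZHV25}. Let $A\ge0$ be an unbounded self-adjoint operator with compact resolvent, and put $H^1=\cD(A^{1/2})$ with its graph norm. Consider
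\begin{equation}\label{eq:abstract}
\dd f+\sum_kB_kf\circ\dd W^k_t+\nu Af\,\dd t=0\:.
\end{equation}
We suppose that a solution, in the sense of Definition~\ref{def:solution}, is given for each $\nu>0$ and $f_0\in H$, and we define enhancement by \eqref{eq:enhancing}. The It\^o correction and its domain are
\begin{equation}\label{eq:G}
G=\frac12\sum_kB_k^2\:,\qquad
\cT=\Bigl\{\phi\in H^1\cap\bigcap_k\cD(B_k^2):\ \sum_k\bigl(\|B_k\phi\|^2+\|B_k^2\phi\|\bigr)<\infty\Bigr\}\:.
\end{equation}

\begin{theorem}\label{thm:abstract}
Assume that $G$ is essentially self-adjoint on $\cT$. Then \eqref{eq:abstract} fails to be dissipation enhancing if and only if there is a finite dimensional subspace $\{0\}\ne V\subset H^1\cap\bigcap_k\cD(B_k)$ with $B_kV\subset V$ for every $k$.
\end{theorem}

\begin{remark}
The hypothesis on $G$ follows from assumptions (A1)--(A3) of \cite{CZHV25}, as we check in Appendix~\ref{app}. Theorem~\ref{thm:abstract} therefore contains the abstract criterion \cite[Theorem~4]{CZHV25}. The stochastic RAGE theorem and the shear flow rates of that paper are neither used nor reproved here.
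\end{remark}

\subsection{Main Ideas and Plan of the Article}
The proof in \cite{CZHV25} is modelled on \cite{CKRZ08}. It classifies the kernel of the inviscid two-point generator and deduces a RAGE theorem that is uniform on compact sets. It then proves uniform $H^1$ growth for inviscid solutions, and transfers this growth to the viscous equation by comparison and iteration. We replace these steps by a study of one operator,
\begin{equation}\label{eq:R}
R_\nu\psi=\nu\int_0^{\tau/\nu}\EE\bigl[\la\psi,f(t)\ra f(t)\bigr]\,\dd t\:.
\end{equation}
Suppose that \eqref{eq:enhancing} fails for \eqref{eq:transport}, and write $B_k=\sigma_k\cdot\nabla$. By the energy law, a subsequence of the $R_\nu$ converges weakly to a non-zero compact operator $R\ge0$ with range in $H^1$. It\^o's formula for $|\la f,\phi\ra|^2$ gives, in the limit,
\begin{equation*}
\sum_k\la RB_k\phi,B_k\phi\ra=\Re\sum_k\la B_kR\phi,B_k\phi\ra\:,\qquad\phi\in H^1\:.
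\end{equation*}
If $\phi$ is an eigenvector for the \emph{largest} eigenvalue $\mu$ of $R$, this reads $\sum_k\la(\mu-R)B_k\phi,B_k\phi\ra=0$. No term is negative, so each $B_k\phi$ lies in the same eigenspace. That eigenspace is the required $V$.

This last step is the maximum principle of the title. It is an infinitesimal version of a known argument for fixed points of completely positive maps, see Kribs \cite[Lemma~1.3]{Kri03}, which extends a result of \cite{DKS01}. Finding the invariant subspace as an eigenspace of a compact operator built from the two-point function is an idea of \cite{CZHV25}, where it is applied to the inviscid equation. The easy implication follows \cite{CKRZ08,CZHV25} in testing the equation against $V$.

Compactness arguments have a long record for deterministic drifts. They give the large drift behaviour of principal eigenvalues \cite{BHN05} and of relaxation times of averages \cite{SW26}. Wei \cite{Wei21} reproved the criterion of \cite{CKRZ08} without the RAGE theorem, using a Gearhart--Pr\"uss type estimate. Operators similar to \eqref{eq:R} arise as covariances of the invariant measures in \cite{BCZGH16}, whose inviscid limits are analysed there with the RAGE theorem.

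Section~\ref{sec:cov} constructs $R$, and Section~\ref{sec:proofs} proves the two theorems. The proof of Theorem~\ref{thm:transport} is complete at the end of Section~\ref{sub:transport}.

\section{The Averaged Covariance}\label{sec:cov}

Scalars may be real or complex, and inner products are linear in the first argument. We treat both equations at once, in an ambient Hilbert space $\cH$. For \eqref{eq:abstract}, take $\cH=H$, with $\cT$ and $G$ as in \eqref{eq:G}. For \eqref{eq:transport}, take
\begin{equation*}
\cH=L^2(\TT^d)\:,\qquad A=-\Delta\:,\qquad B_k=\sigma_k\cdot\nabla\:,\qquad\cT=H^1(\TT^d)\:.
\end{equation*}
In this case the $B_k$ are antisymmetric on $H^1$, and we define $G\phi\in H^{-1}$ by
\begin{equation}\label{eq:Gweak}
\la g,G\phi\ra=-\frac12\sum_k\la B_kg,B_k\phi\ra\:,\qquad g,\phi\in H^1\:.
\end{equation}
In both cases, for each $\phi\in\cT$, the sum $\sum_k\|B_k\phi\|^2$ is finite and the functional $g\mapsto\la g,G\phi\ra$ is continuous on $H^1$.

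\begin{definition}\label{def:solution}
A \emph{solution} with datum $f_0$ is an adapted process $f$ with weakly continuous paths and $f(0)=f_0$ that satisfies the energy identity
\begin{equation}\label{eq:energy}
\EE\|f(t)\|^2+2\nu\int_0^t\EE\|A^{1/2}f(s)\|^2\,\dd s=\|f_0\|^2\:,\qquad t\ge0\:,
\end{equation}
and, for every $\phi\in\cT$, the It\^o equation
\begin{equation}\label{eq:weak}
\dd\la f,\phi\ra=\sum_k\la f,B_k\phi\ra\,\dd W^k_t+\bigl(\la f,G\phi\ra-\nu\la A^{1/2}f,A^{1/2}\phi\ra\bigr)\,\dd t\:.
\end{equation}
\end{definition}

\begin{remark}
For \eqref{eq:transport} this is the usual variational solution. The coefficients are linear and bounded by \eqref{eq:summable}. They are coercive because $2\la g,Gg\ra+\sum_k\|B_kg\|^2=0$ and $\nu>0$. The standard theory \cite[Theorems~4.2.4 and~4.2.5]{LR15} thus gives a unique $L^2$-continuous adapted process that satisfies \eqref{eq:weak} and lies in $L^2(\Omega\times[0,T];H^1)$ for all $T$, and it gives \eqref{eq:energy} for this process.

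For \eqref{eq:abstract}, weak solutions and \eqref{eq:energy} are taken as given in \cite{CZHV25}, with no class of test vectors specified. We use the class $\cT$, on which each term of \eqref{eq:weak} is defined.
\end{remark}

\subsection{A Balance Law}
For $\phi\in\cT$ and a bounded self-adjoint operator $S$ with $S\phi\in H^1$, put
\begin{equation*}
\cQ(S,\phi)=\sum_k\la SB_k\phi,B_k\phi\ra+2\Re\la S\phi,G\phi\ra\:.
\end{equation*}

\begin{lemma}\label{lem:balance}
Let $\tau,\nu>0$, and let $f$ be a solution with $f_0\in H$ and $\|f_0\|=1$. The operator $R_\nu$ on $\cH$ defined by \eqref{eq:R} is self-adjoint, has range in $H\cap H^1$, and satisfies
\begin{equation}\label{eq:bounds}
0\le R_\nu\le\tau\:,\qquad\|A^{1/2}R_\nu\psi\|\le\sqrt{\tau/2}\,\|\psi\|\:.
\end{equation}
Moreover, for every $\phi\in\cT$,
\begin{equation}\label{eq:balance}
\nu^{-1}\cQ(R_\nu,\phi)=\EE|\la f(\tau/\nu),\phi\ra|^2-|\la f_0,\phi\ra|^2+2\Re\la A^{1/2}R_\nu\phi,A^{1/2}\phi\ra\:.
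\end{equation}
\end{lemma}

\begin{proof}
Write $T=\tau/\nu$. By \eqref{eq:energy},
\begin{equation}\label{eq:budget}
\nu\int_0^T\EE\|f\|^2\,\dd t\le\tau\:,\qquad\nu\int_0^T\EE\|A^{1/2}f\|^2\,\dd t\le\frac12\:.
\end{equation}
By Cauchy--Schwarz, \eqref{eq:R} converges as a Bochner integral in $H\cap H^1$, and the second bound in \eqref{eq:bounds} holds. The operator is symmetric, and the first bound follows from
\begin{equation*}
\la R_\nu\psi,\psi\ra=\nu\int_0^T\EE|\la f,\psi\ra|^2\,\dd t\:.
\end{equation*}

Now let $X=\la f,\phi\ra$. The coefficients in \eqref{eq:weak} are square integrable on $\Omega\times[0,T]$. Hence $\EE\sup_{t\le T}|X_t|^2<\infty$, and the stochastic integral in It\^o's formula for $|X|^2$ has mean zero. Therefore
\begin{equation*}
\EE|X_T|^2-|X_0|^2=\int_0^T\EE\Bigl[\sum_k|\la f,B_k\phi\ra|^2+2\Re\la\overline Xf,G\phi\ra-2\nu\Re\la A^{1/2}\overline Xf,A^{1/2}\phi\ra\Bigr]\dd t\:.
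\end{equation*}
Since $\int_0^T\EE[\overline Xf]\,\dd t=\nu^{-1}R_\nu\phi$, this is \eqref{eq:balance}.
\end{proof}

\subsection{The Limit of Vanishing Diffusivity}

\begin{proposition}\label{prop:limit}
If the noise is not dissipation enhancing, there is a compact self-adjoint operator $R\ge0$ on $\cH$, with $R\ne0$ and range in $H\cap H^1$, such that $\cQ(R,\phi)=0$ for all $\phi\in\cT$.
\end{proposition}

\begin{proof}
There are $\tau,\delta>0$, a sequence $\nu_n\to0$, and corresponding solutions $f_n$ with data of norm one in $H$, such that $\EE\|f_n(\tau/\nu_n)\|^2>\delta$. Let $R_n$ be the associated operators \eqref{eq:R}. By \eqref{eq:bounds} they are uniformly bounded from $\cH$ to $H^1$. After a diagonal extraction,
\begin{equation*}
R_n\psi\rightharpoonup R\psi\quad\text{weakly in }H^1,\qquad\text{for every }\psi\in\cH\:.
\end{equation*}
The limit $R$ is self-adjoint, non-negative and bounded from $\cH$ to $H\cap H^1$. It is compact on $\cH$ because $H^1$ embeds compactly.

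Fix $\phi\in\cT$. The right-hand side of \eqref{eq:balance} is bounded uniformly in $n$, so $\cQ(R_n,\phi)\to0$. We also have $\cQ(R_n,\phi)\to\cQ(R,\phi)$. Indeed, the $k$th term of the sum converges and is dominated by $\tau\|B_k\phi\|^2$, while the remaining term converges because $R_n\phi\rightharpoonup R\phi$ in $H^1$. Thus $\cQ(R,\phi)=0$.

To see that $R\ne0$, let $(e_j)$ be an orthonormal eigenbasis of $A$, with eigenvalues $\lambda_j\uparrow\infty$. Choose $N$ with $\lambda_{N+1}\ge(\tau\delta)^{-1}$, so that
\begin{equation*}
\|g\|^2\le\sum_{j\le N}|\la g,e_j\ra|^2+\tau\delta\,\|A^{1/2}g\|^2\:,\qquad g\in H^1\:.
\end{equation*}
Since $\EE\|f_n(t)\|^2$ is non-increasing, this inequality and \eqref{eq:budget} give
\begin{equation*}
\tau\delta\le\nu_n\int_0^{\tau/\nu_n}\EE\|f_n\|^2\,\dd t\le\sum_{j\le N}\la R_ne_j,e_j\ra+\frac{\tau\delta}2\:.
\end{equation*}
Letting $n\to\infty$ yields $\sum_{j\le N}\la Re_j,e_j\ra\ge\tau\delta/2>0$.
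\end{proof}

\section{Invariant Subspaces and Enhanced Dissipation}\label{sec:proofs}

The easy implication is also a consequence of the balance law, in both settings.

\begin{lemma}\label{lem:easy}
Let $\{0\}\ne V\subset H\cap\cT$ be a finite dimensional subspace with $B_kV\subset V$ for every $k$. Then the noise is not dissipation enhancing.
\end{lemma}

\begin{proof}
Let $\phi_1,\dots,\phi_m$ be an orthonormal basis of $V$, let $P$ be the orthogonal projection onto $V$, and take $f_0=\phi_1$. Put $b_k=B_k|_V$ and $r=PR_\nu|_V$. Since $b_k^*=-b_k$, and since $\la g,G\phi\ra=\frac12\sum_k\la g,b_k^2\phi\ra$ for $\phi\in V$,
\begin{equation*}
\sum_{j=1}^m\cQ(R_\nu,\phi_j)=\sum_k\bigl(\tr(b_k^*rb_k)+\Re\tr(b_k^2r)\bigr)=0\:.
\end{equation*}
Summing \eqref{eq:balance} over the basis and using \eqref{eq:bounds}, we obtain
\begin{equation*}
\EE\|Pf(\tau/\nu)\|^2=1-2\Re\sum_{j=1}^m\la A^{1/2}R_\nu\phi_j,A^{1/2}\phi_j\ra\ge1-\sqrt{2\tau}\sum_{j=1}^m\|A^{1/2}\phi_j\|\:.
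\end{equation*}
For $\tau$ small this is at least $1/2$ for every $\nu>0$, so \eqref{eq:enhancing} fails with $\delta=1/4$.
\end{proof}

\subsection{Transport Noise and the Proof of Theorem~\ref{thm:transport}}\label{sub:transport}
Here $\cT=H^1$, so Lemma~\ref{lem:easy} is one implication. For the other, suppose that the noise is not dissipation enhancing. Take $R$ from Proposition~\ref{prop:limit}, and set
\begin{equation}\label{eq:V}
\mu=\|R\|>0\:,\qquad V=\Ker(\mu-R)\:.
\end{equation}
As $R$ is compact and non-negative, $V$ is non-trivial and finite dimensional. It lies in the range of $R$, hence in $H\cap H^1$. Each $\phi\in V$ is therefore an admissible test function, and \eqref{eq:Gweak} with $R\phi=\mu\phi$ gives
\begin{equation*}
0=-\cQ(R,\phi)=\sum_k\la(\mu-R)B_k\phi,B_k\phi\ra=\sum_k\|(\mu-R)^{1/2}B_k\phi\|^2\:.
\end{equation*}
Thus $B_k\phi\in V$ for every $k$. \qed

\subsection{General Operators and the Proof of Theorem~\ref{thm:abstract}}
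The only new issue is that a vector of $H^1$ need not belong to $\cT$.

Suppose that the noise is not dissipation enhancing. Take $R$ from Proposition~\ref{prop:limit}, and define $\mu$ and $V$ by \eqref{eq:V}. As before, $V$ is a non-trivial finite dimensional subspace of $H^1$. Put $S=\mu-R\ge0$. Skew-adjointness gives
\begin{equation}\label{eq:form}
\sum_k\|B_k\phi\|^2=-2\la\phi,G\phi\ra\:,\qquad\phi\in\cT\:.
\end{equation}
In other words $\cQ(\Id,\phi)=0$, and so $\cQ(S,\phi)=0$ on $\cT$. Let $\overline G\le0$ be the self-adjoint closure of $G$. By \eqref{eq:form}, the map $\phi\mapsto(B_k\phi)_k$ is continuous from the graph norm of $G$ to $\ell^2(H)$. Since the $B_k$ are closed, it follows that $\cD(\overline G)\subset\bigcap_k\cD(B_k)$ and
\begin{equation}\label{eq:closed}
\sum_k\la SB_k\phi,B_k\phi\ra+2\Re\la S\phi,\overline G\phi\ra=0\:,\qquad\phi\in\cD(\overline G)\:.
\end{equation}
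Given $v\in V$, take $\phi=(1-\overline G)^{-1}v$. Then $\overline G\phi=\phi-v$ and $Sv=0$, so \eqref{eq:closed} becomes
\begin{equation*}
\sum_k\|S^{1/2}B_k\phi\|^2+2\|S^{1/2}\phi\|^2=0\:.
\end{equation*}
Hence $\phi\in V$, and $B_k\phi\in V$ for every $k$. The map $v\mapsto\phi$ is an injective linear map of the finite dimensional space $V$ into itself, so it is onto. Thus $V\subset\bigcap_k\cD(B_k)$ and $B_kV\subset V$ for every $k$.

Conversely, let $V$ be as in the theorem, with orthogonal projection $P$. By Lemma~\ref{lem:easy} it suffices to show that $V\subset\cT$. For $\phi\in\cD(B_k)$ and $v\in V$,
\begin{equation*}
\la B_k\phi,v\ra=-\la\phi,B_kv\ra=-\la P\phi,B_kv\ra=\la B_kP\phi,v\ra\:,
\end{equation*}
so $B_kP\phi=PB_k\phi$. For $\phi\in\cT$ this gives $\|B_kP\phi\|\le\|B_k\phi\|$ and $\|B_k^2P\phi\|\le\|B_k^2\phi\|$, whence $P\cT\subset\cT$. Finally, $P\cT=V$ because $\cT$ is dense and $V$ is finite dimensional. \qed

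\appendix
\section{Checking the Self-Adjointness Hypothesis}\label{app}

The assumptions of \cite{CZHV25} involve the inviscid equation
\begin{equation}\label{eq:inviscid}
u(t)=u_0-\sum_k\int_0^tB_ku\,\dd W^k_s+\frac12\sum_k\int_0^tB_k^2u\,\dd s\:.
\end{equation}
A \emph{strong} solution is an adapted solution with $u(t)\in\bigcap_k\cD(B_k^2)$ almost surely for each $t$, and with $\EE\int_0^T\sum_k(\|B_ku\|^2+\|B_k^2u\|)\,\dd t<\infty$ for each $T$. In our notation the assumptions are as follows.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Every $u_0$ in some dense subspace $\cC\subset H$ gives rise to a unique strong solution of \eqref{eq:inviscid}, and $\|u(t)\|=\|u_0\|$.
\item\label{A2} For data in $H^1$, one has $\EE\|u(t)\|_{H^1}^2\le\beta(t)\|u_0\|_{H^1}^2$, with $\beta$ locally integrable.
\item\label{A3} For $\nu>0$, solutions of \eqref{eq:abstract} take values in $\cC$ at all positive times.
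\end{enumerate}

\begin{lemma}
Under \ref{A1}--\ref{A3}, the operator $G$ is essentially self-adjoint on $\cT$.
\end{lemma}

The argument is a variant of Nelson's invariant domain argument \cite[Theorem~VIII.10]{RS80}. Well-posedness is used in a similar way in \cite{CZHV25}, for the two-point generator.

\begin{proof}
The operator $G$ is symmetric, and it is non-positive by \eqref{eq:form}. Such an operator is essentially self-adjoint if both $\cT$ and $(1-G)\cT$ are dense \cite[Theorem~X.26]{RS75}.

First, $\cC\cap H^1$ is dense. Indeed, fix $\nu>0$ and $f_0\in H$. By \ref{A3} and \eqref{eq:energy}, for almost every $t$ the solution satisfies $f(t)\in\cC\cap H^1$ almost surely. Letting $t\to0$ along such times shows that $f_0$ is in the weak closure of this subspace, which equals its closure.

Now let $u_0\in\cC\cap H^1$ and $w\in H$. By \ref{A1} and \ref{A2}, for almost every $t$ we have $u(t)\in\cT$ almost surely. The function $h(t)=\EE\la u(t),w\ra$ is bounded, and \eqref{eq:inviscid} gives
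\begin{equation*}
h(t)=\la u_0,w\ra+\int_0^t\EE\la Gu(s),w\ra\,\dd s\:.
\end{equation*}
If $w\perp\cT$, the continuous function $h$ vanishes almost everywhere, so $h(0)=0$. If $w\perp(1-G)\cT$, then $h'=h$, and boundedness forces $h(0)=0$. In either case $w$ is orthogonal to $\cC\cap H^1$, and so $w=0$.
\end{proof}

\end{document}
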